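\documentclass[a4paper,aps,11pt,nofootinbib]{revtex4}
\usepackage{bm,amsmath,amssymb}

\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A convex cluster approximation for the inverse Ising problem: inferring unknown lattices from correlations at any temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bethe approximation expresses the couplings of an Ising model in terms of magnetizations and pairwise correlations. The formula is exact on trees, but for frustrated models in a field it may have no solution at low temperature.
In the first part of this work I build a hierarchy of convex upper bounds to the free-energy that needs no knowledge of the interaction graph. It yields an inference method that uses the same data, always has a solution and is still exact on trees.
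In the second part I prove that this method reaches any prescribed mean square error on the couplings, in polynomial time, for models on finite-dimensional lattices and planar graphs, with arbitrary signs, dilution and fields, at any fixed temperature. Neither the graph nor the positions of the spins are given, and $O(\ln N)$ measurements are enough. With more accurate data, every single bond of a periodic model is recovered. The degree of the polynomial depends on the accuracy, but it becomes an absolute constant if the correlation matrix has a bounded number of large eigenvalues and non-zero couplings are not too weak.
\end{abstract}

\maketitle

Mean-field approximations solve the inverse Ising problem from very little data: they take the magnetizations and the correlation matrix, and return all the couplings without being told which ones are non-zero. Ricci-Tersenghi \cite{RT} and Nguyen and Berg \cite{NB} obtained the formula that does this under the Bethe approximation (BA). In the comparison of Ref.~\onlinecite{RT} the BA is the best general purpose choice. However its error becomes large at low temperature, and in frustrated models with a field its equations cease to have a solution, already for three spins. That work ends by asking for a method that handles such models using only the correlation matrix.

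Later progress has followed two directions. Some methods keep the same input and take loops into account, like the adaptive cluster expansion \cite{CM}, the linear response version of the cluster variation method \cite{RRT} and the greedy search for zero-field planar models \cite{Johnson}. They come with no error bound at low temperature. The guarantees I know for unknown graphs and pairwise data concern trees \cite{ChowLiu} or assume decay of correlations \cite{BM}.

Other methods are provably correct at any temperature, but need more data. Those of Refs.~\onlinecite{Bresler,Vuffray,KM} use whole spin configurations. The closest result is by Jayakumar et al.\ \cite{Jayakumar}: if local fields are bounded by $\gamma$, correlations of order $O(\gamma+\ln(1/\epsilon))$ suffice to infer every coupling within $\epsilon$ in polynomial time. This order grows as the temperature decreases, and the authors leave open what can be done with lower orders. Some restriction on the model is to be expected, since in general computing parameters from sufficient statistics is intractable unless RP=NP \cite{Montanari,BGS}.

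In this work I show that order two is enough, at any temperature, when the unknown graph can be cut into bounded pieces by removing a small fraction of the total coupling strength. This class includes all finite-dimensional lattices and planar graphs, and so the question of Ref.~\onlinecite{RT} has a positive answer for these models. The difficulty is that the pieces are not known. At low temperature a spin may be strongly correlated with a finite fraction of the system, and the size of the correlations need not reveal its neighbors \cite{BM}. The way out is an entropy bound in which each spin selects its own cluster, independently of the others, so that no search over graphs or partitions is needed.

The ingredients have earlier sources. Replacing the free-energy by a convex upper bound in the likelihood is due to Wainwright and coworkers \cite{WJW,Wainwright}, and bounds based on conditional entropies appear in Refs.~\onlinecite{GJ,PH}. Entropy formulas with a random ordering of the sites go back to Kieffer \cite{Kieffer}, and were used on tree-like graphs by Austin and Podder \cite{AP}. Risteski \cite{Risteski} combined the Sherali-Adams relaxation \cite{SA} with a different entropy bound to approximate the free-energy of a given dense or low-rank model. What is new here is a bound that is tight on all lattices at once, and the resulting guarantee for the inverse problem. All results are analytical, and no numerical test is reported.

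\section{The model and the Bethe formula}
\label{sec:model}

I consider $N$ spins $s_i=\pm1$ with parameters $\theta=(h,J)$ and distribution
\begin{equation}
P_\theta(s)=e^{E_\theta(s)-F(\theta)}\;,\qquad E_\theta(s)=\sum_{i<j}J_{ij}s_is_j+\sum_ih_is_i\;.
\end{equation}
Following Ref.~\onlinecite{RT}, the temperature is included in $\theta$ and $F=\ln Z$ is called the free-energy. The inference method is given a number $\gamma$ such that $\theta$ lies in the convex set
\begin{equation}
\Theta_\gamma=\Big\{\theta:\ |h_i|+\sum_j|J_{ij}|\le\gamma\ \ \forall i\Big\}\;.
\end{equation}
The value of $\gamma$ is arbitrary, but independent of $N$. In vector norms each pair is counted once, so that $\|\theta\|_1\le\gamma N$ and $\|\theta\|_2^2\le\gamma^2N$ on $\Theta_\gamma$.

Let $\mu(P)$ be the vector of the moments $m_i=\langle s_i\rangle$ and $\langle s_is_j\rangle=C_{ij}+m_im_j$ of a distribution $P$, and let $S(P)$ be its entropy. The input of the inverse problem is an estimate $\hat\mu$ of $\mu$, with an error at most $\eta$ on each entry. By Hoeffding's inequality, $2\eta^{-2}\ln[N(N+1)/\delta]$ independent measurements provide it with probability at least $1-\delta$.

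The Kullback-Leibler divergence from an Ising model is
\begin{equation}
\KL(P\|P_\theta)=F(\theta)-\theta\cdot\mu(P)-S(P)\;.
\label{KL}
\end{equation}
This gives the variational principle $F(\theta)=\max_P[\theta\cdot\mu(P)+S(P)]$, and then
\begin{equation}
|F(\theta)-F(\theta')|\le\|\theta-\theta'\|_1\;,\qquad \KL(P_\theta\|P_{\theta'})\le2\|\theta-\theta'\|_1\;.
\label{Lip}
\end{equation}
I also need a lower bound on the divergence, with a constant independent of $N$. It is proved in Appendix~\ref{app:convex}; related estimates were obtained by a different argument in Ref.~\onlinecite{Dagan}.

\begin{lemma}
\label{lem:convex}
Let $K=4(1+\gamma)^2e^{8\gamma}$. For all $\theta,\theta'\in\Theta_\gamma$,
\begin{equation}
\|J-J'\|_2^2\le K\,\KL(P_\theta\|P_{\theta'})\;.
\end{equation}
If each row of $J-J'$ has at most $d$ non-zero entries, then also $\|h-h'\|_2^2\le(2+4d)K\,\KL(P_\theta\|P_{\theta'})$.
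\end{lemma}

The BA infers $t_{ij}=\tanh J_{ij}$ by solving \cite{RT}
\begin{equation}
(C^{-1})_{ij}=\frac{-t_{ij}}{\sqrt{(1-t_{ij}^2)^2-4t_{ij}(m_i-t_{ij}m_j)(m_j-t_{ij}m_i)}}\;.
\label{BA}
\end{equation}
This is exact when the graph is a forest. The error of the method below is instead controlled by the \emph{cut weight}
\begin{equation}
W_b(J)=\min_{\mathcal P}\sum_{(ij)\text{ cut by }\mathcal P}|J_{ij}|\;,
\end{equation}
where $\mathcal P$ runs over the partitions of the sites into blocks of at most $b$ sites, and a pair is cut if its ends are in different blocks. The optimal partition is never computed.

\section{Bounding the free-energy without knowing the graph}
\label{sec:bound}

Fix $2\le b\le N$ and call \emph{cluster} any set $B$ of at most $b$ sites. The variational parameter is a family $q=\{q_B\}$ of distributions, one for the spins of each cluster, that agree on the intersections. It need not come from a joint distribution of the $N$ spins. It does define the moments $\mu(q)$, the entropies $S_q(B)$, the mutual informations $I_q(i,j)$ and the conditional entropies $S_q(i|U)=S_q(U\cup i)-S_q(U)$ for $|U|<b$. The latter are concave in $q$, because $\ln2-S_q(i|U)$ is the divergence between two distributions depending linearly on $q$.

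For $i\in B$, define the share of spin $i$ in the entropy of $B$ as
\begin{equation}
\sigma_i(q,B)=\frac1{|B|!}\sum_\pi S_q\big(i\,\big|\,\{j\in B:\ j\text{ precedes }i\text{ in }\pi\}\big)\;,
\end{equation}
where $\pi$ runs over the orderings of $B$. The chain rule gives
\begin{equation}
\sum_{i\in B}\sigma_i(q,B)=S_q(B)\;.
\label{share}
\end{equation}
Each spin now picks the cluster in which its share is smallest. To keep exactness on trees, I also use the best Bethe entropy among all the forests $T$ on the $N$ sites:
\begin{equation}
S^\text{cl}(q)=\sum_i\min_{B\ni i}\sigma_i(q,B)\;,\qquad
S^\text{tree}(q)=\min_T\Big[\sum_iS_q(i)-\sum_{(ij)\in T}I_q(i,j)\Big]\;.
\label{entropies}
\end{equation}
Once $T$ is rooted, the bracket is the sum of the entropies of the spins conditioned on their parents. Both functions are therefore concave, and so is $S_b=\min(S^\text{cl},S^\text{tree})$. The approximated free-energy is
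\begin{equation}
F_b(\theta)=\max_q\big[\theta\cdot\mu(q)+S_b(q)\big]\;.
\label{Fb}
\end{equation}
It is convex, being a maximum of affine functions of $\theta$, and its definition refers to no particular graph.

\begin{lemma}
\label{lem:bound}
For every $\theta$ one has $F(\theta)\le F_b(\theta)\le F(\theta)+2W_b(J)$. If the graph of $J$ is a forest, then $F_b(\theta)=F(\theta)$.
\end{lemma}

\emph{Proof.} Let $q$ be the family of marginals of $P_\theta$, and choose any cluster $B_i\ni i$ for each spin. Write $S(P_\theta)$ by the chain rule along an ordering of all the sites. In the term of spin $i$, drop from the conditioning the spins outside $B_i$, which can only increase that term. Now average over a uniformly random ordering. It induces a uniformly random ordering on each $B_i$, so $S(P_\theta)\le\sum_i\sigma_i(q,B_i)$. Hence $S(P_\theta)\le S^\text{cl}(q)$. In the same way, an ordering in which parents come first gives $S(P_\theta)\le S^\text{tree}(q)$. Thus $F_b\ge F$.

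For the upper bound, let $\mathcal P$ attain $W_b$, and let $\theta^{\mathcal P}$ be $\theta$ with the cut couplings set to zero. Take any $q$. Choosing for each spin its own block and using Eq.(\ref{share}), one finds $S_b(q)\le\sum_{B\in\mathcal P}S_q(B)$. This sum is the entropy of the true distribution $\prod_{B\in\mathcal P}q_B$, under which the average of $E_{\theta^{\mathcal P}}$ is $\theta^{\mathcal P}\cdot\mu(q)$. By the variational principle and Eq.(\ref{Lip}),
\[
\theta\cdot\mu(q)+S_b(q)\le W_b+\theta^{\mathcal P}\cdot\mu(q)+\sum_{B\in\mathcal P}S_q(B)\le W_b+F(\theta^{\mathcal P})\le2W_b+F(\theta)\;.
\]

Finally let the graph of $J$ be a forest $T$. For any $q$, the Markov distribution on $T$ with the site and edge marginals of $q$ gives $E_\theta$ the average $\theta\cdot\mu(q)$, and its entropy is the bracket in Eq.(\ref{entropies}). So $\theta\cdot\mu(q)+S_b(q)\le F(\theta)$. \hfill$\square$

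\section{A convex method for the inverse Ising problem}
\label{sec:method}

The method consists in minimizing over $\Theta_\gamma$ the convex function
\begin{equation}
\mathcal L(\theta)=F_b(\theta)-\theta\cdot\hat\mu+\lambda\|\theta\|_2^2\;,\qquad0\le\lambda\le1\;.
\label{method}
\end{equation}
All the $N(N-1)/2$ couplings are free to vary. The data enter only through $\hat\mu$, while the higher order correlations in $q$ are variational parameters. By compactness a minimum exists for any input, and it is unique if $\lambda>0$. I call $\hat\theta=(\hat h,\hat J)$ any point of $\Theta_\gamma$ where $\mathcal L$ is within $\zeta$ of its minimum.

Such a point can be found in time $N^{O(b)}$ times a polynomial in $\ln(1/\zeta)$. Indeed, take as coordinates of $q$ its moments of order at most $b$. The allowed $q$ form a polytope with $N^{O(b)}$ variables and inequalities, which lies in the cube of half-width $1$ and contains the cube of half-width $2^{-b}$. The function $S_b$ is evaluated in time $N^{O(b)}$, by listing clusters and computing a maximum spanning tree. The ellipsoid method optimizes a linear function over a convex body, given an approximate membership test and inner and outer balls, in time polynomial in the dimension, in the logarithm of the ratio of the radii and in the number of required digits (Ref.~\onlinecite{GLS}, Sec.~4.3). Applied to the region below the graph of $S_b$ it evaluates $F_b$, and applied to the region above the graph of $\mathcal L$ it returns $\hat\theta$.

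The effects of noise, regularization and numerical tolerance are collected in
\begin{equation}
\omega=(2\gamma\eta+\lambda\gamma^2)N+\zeta\;.
\end{equation}

\begin{theorem}
\label{thm:main}
Let $\hat\mu$ be within $\eta$ of the moments of an arbitrary distribution $P$. For every $\theta'\in\Theta_\gamma$,
\begin{equation}
\KL(P\|P_{\hat\theta})\le\KL(P\|P_{\theta'})+F_b(\theta')-F(\theta')+\omega\;.
\label{oracle}
\end{equation}
In particular, if $P=P_\theta$ with $\theta\in\Theta_\gamma$, then
\begin{equation}
\KL(P_\theta\|P_{\hat\theta})\le2W_b(J)+\omega\;,\qquad\|\hat J-J\|_2^2\le K\big[2W_b(J)+\omega\big]\;.
\label{main}
\end{equation}
\end{theorem}

\emph{Proof.} Let $\mu=\mu(P)$. Exchanging $\mu$ and $\hat\mu$ changes the scalar product with any point of $\Theta_\gamma$ by at most $\gamma\eta N$. Since $F\le F_b$,
\[
F(\hat\theta)-\hat\theta\cdot\mu\le\mathcal L(\hat\theta)+\gamma\eta N\le\mathcal L(\theta')+\zeta+\gamma\eta N\le F_b(\theta')-\theta'\cdot\mu+\omega\;.
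\]
Subtracting $S(P)$ and using Eq.(\ref{KL}) gives Eq.(\ref{oracle}). For Eq.(\ref{main}), take $\theta'=\theta$ and apply Lemmas \ref{lem:bound} and \ref{lem:convex}. \hfill$\square$

Two features of this proof are worth noticing. First, $F_b$ has to be accurate only at the true model. At $\hat\theta$, which may have a dense graph, it only needs to be an upper bound. The Bethe free-energy lacks this property in general. Second, the proof remains valid if $\Theta_\gamma$ is replaced by a closed convex subset containing $\theta'$, and $F_b$ by any other upper bound to $F$ on that subset. I use this freedom twice below.

\section{Results on the inverse Ising problem}
\label{sec:results}

The consequences of Theorem~\ref{thm:main} derived in this Section are the following. They hold for any $\gamma$, with no assumption on frustration, on the decay of correlations or on the number of pure states.
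\begin{itemize}
\item The method is exact on forests, like the BA, and also on the three-spin model where the BA fails.
\item On lattices and planar graphs it reaches any prescribed mean square error on the couplings in polynomial time, from $O(\ln N)$ measurements.
\item If non-zero couplings are bounded away from zero, the graph is recovered up to an arbitrarily small number of errors per spin, and the fields are recovered in mean square.
\item For periodic models every coupling is recovered, from $O(N^2\ln N)$ measurements.
\end{itemize}

\subsection{Trees and small frustrated systems}

Set $\eta=\lambda=\zeta=0$. If the true graph is a forest, Eq.(\ref{oracle}) and Lemma~\ref{lem:bound} give $\KL(P_\theta\|P_{\hat\theta})=0$, that is $\hat\theta=\theta$. So already at $b=2$ the method returns the same couplings as Eq.(\ref{BA}). The same conclusion holds whenever $W_b=0$. This covers, with $b=3$, the antiferromagnetic triangle in a field of Ref.~\onlinecite{RT}, for all values of the coupling and of the field.

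\subsection{Lattice and planar models}

Suppose the spins sit at distinct, unknown points $x_i$ of $\mathbb Z^D$ or of a torus $(\mathbb Z/n\mathbb Z)^D$. Cut the space into boxes of side at most $L$ by a randomly shifted grid. In $\mathbb Z^D$ a unit bond is cut with probability $1/L$. On a torus with $n>L$ the probability is $\lceil n/L\rceil/n\le2/L$, and for $n\le L$ no cut is needed. Some shift does at least as well as the average, so for $b=L^D$
\begin{equation}
W_b\le\sum_{i<j}|J_{ij}|\min\Big(1,\frac{2|x_i-x_j|_1}{L}\Big)\;.
\label{lattice}
\end{equation}
For interactions of range $r$ this gives $W_b\le\gamma rN/L$. For couplings bounded by a constant times $|x_i-x_j|_1^{-D-a}$, with $a>0$, it still gives $W_b/N\to0$ as $L\to\infty$, uniformly in $N$.

In particular, consider nearest neighbor couplings in $\{0,\pm\beta\}$ and arbitrary bounded fields. This includes all the diluted ferromagnets and spin glasses on 2D and 3D lattices studied in Ref.~\onlinecite{RT}. Since $\|J\|_2^2=\beta\|J\|_1$, the relative error used there satisfies
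\begin{equation}
\Delta_J^2=\frac{\|\hat J-J\|_2^2}{\|J\|_2^2}\le\frac{4K}{\beta L}+\frac{K\omega}{\|J\|_2^2}\;.
\end{equation}

Any planar graph can be broken into components of at most $b$ sites by removing $O(N/\sqrt b)$ sites \cite{LT}. The same is true for graphs excluding a fixed minor, with a constant depending on the minor \cite{AST}. Making each removed site a block by itself gives $W_b=O(\gamma N/\sqrt b)$, with no restriction on the degrees.

In all these cases there is a function $w(b)\to0$ such that $W_b\le w(b)N$ for all sizes. Given $0<\epsilon\le1$, choose $b$ and the tolerances such that
\begin{equation}
w(b)\le\frac{\epsilon}{4K}\;,\qquad\max\Big(2\gamma\eta,\ \lambda\gamma^2,\ \frac\zeta N\Big)\le\frac{\epsilon}{6K}\;.
\end{equation}
Then Eq.(\ref{main}) becomes
\begin{equation}
\|\hat J-J\|_2^2\le\epsilon N\;,\qquad\KL(P_\theta\|P_{\hat\theta})\le\epsilon N/K\;.
\label{eps}
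\end{equation}
Neither $b$ nor $\eta$ depends on $N$. The running time is thus polynomial, and the number of measurements is $O(\gamma^2K^2\epsilon^{-2}\ln(N/\delta))$.

\subsection{Inferring the graph and the fields}

Assume in addition that every non-zero coupling has $|J_{ij}|\ge\alpha$, and let $\hat G$ be the graph of the pairs with $|\hat J_{ij}|\ge\alpha/2$. Each missing or spurious edge contributes at least $\alpha^2/4$ to the squared error in Eq.(\ref{eps}). So $\hat G$ differs from the true graph in at most $4\epsilon N/\alpha^2$ pairs.

To obtain the fields, minimize Eq.(\ref{method}) again with the couplings outside $\hat G$ fixed to zero, and call $\tilde\theta$ the result. Let $\theta'$ be $\theta$ with these same couplings set to zero. On a missing edge $|\hat J_{ij}-J_{ij}|\ge|J_{ij}|/2$, hence $|J_{ij}|\le4(\hat J_{ij}-J_{ij})^2/\alpha$ and $\|\theta-\theta'\|_1\le4\epsilon N/\alpha$. Since $W_b(J')\le W_b(J)$, Eqs.(\ref{Lip}) and (\ref{oracle}) give $\KL(P_\theta\|P_{\tilde\theta})\le(8/\alpha+1/K)\epsilon N$. The true graph has degrees at most $\gamma/\alpha$, and $\hat G$ at most $2\gamma/\alpha$. By Lemma~\ref{lem:convex},
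\begin{equation}
\|\tilde h-h\|_2^2\le\Big(2+\frac{12\gamma}\alpha\Big)\Big(1+\frac{8K}\alpha\Big)\epsilon N\;.
\end{equation}

\subsection{Periodic models}

Suppose $\theta$ is invariant under an unknown group of permutations of the sites, whose orbits all have at least $N/p$ sites. An example is a model on a torus with $p$ spins per unit cell. Take $\lambda>0$, let $\mathcal L_0$ be the function in Eq.(\ref{method}) with exact data, and let $\theta^0$ be its minimum point. The function $F_b$ does not depend on the labels of the sites and the minimum is unique, so $\theta^0$ has the symmetries of $\theta$. Every orbit of pairs has at least $N/(2p)$ elements, and thus $\max_{ij}(J^0_{ij}-J_{ij})^2\le(2p/N)\|J^0-J\|_2^2$. Moreover, strong convexity gives
\[
\lambda\|\hat\theta-\theta^0\|_2^2\le\mathcal L_0(\hat\theta)-\mathcal L_0(\theta^0)\le\zeta+2\gamma\eta N\;.
\]
Applying Eq.(\ref{main}) to $\theta^0$, one concludes that
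\begin{equation}
\max_{i<j}|\hat J_{ij}-J_{ij}|\le\sqrt{2pK\big(2W_b/N+\lambda\gamma^2\big)}+\sqrt{(\zeta+2\gamma\eta N)/\lambda}\;.
\end{equation}
On a lattice the right hand side is made arbitrarily small by suitable constants $b,\lambda,\zeta$ and by $\eta$ of order $1/N$. Once it is below $\alpha/2$, the graph $\hat G$ is exactly the true one. For instance, the triangular antiferromagnet in a uniform field is reconstructed bond by bond, at any temperature, from its magnetizations and correlations with the sites listed in arbitrary order.

\section{Reducing the running time}
\label{sec:fast}

The exponent $O(b)$ comes from listing all the clusters. Most of them can be discarded by looking at the correlation matrix, after its collective modes have been removed. The reason is that couplings across a cut always produce correlations across it.

\begin{lemma}
\label{lem:cut}
For any $\theta\in\Theta_\gamma$ and any partition of the sites,
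\begin{equation}
\sum_{(ij)\ \mathrm{cut}}J_{ij}^2\le K\sum_{(ij)\ \mathrm{cut}}J_{ij}C_{ij}\;.
\end{equation}
\end{lemma}

\emph{Proof.} Let $\nu$ be the product of the marginals of $P_\theta$ on the blocks. Functions of a single block have the same average under $\nu$ and $P_\theta$. Therefore
\[
\KL(P_\theta\|\nu)+\KL(\nu\|P_\theta)=\Big\langle\ln\frac{P_\theta}\nu\Big\rangle_{P_\theta}-\Big\langle\ln\frac{P_\theta}\nu\Big\rangle_\nu=\sum_{(ij)\text{ cut}}J_{ij}C_{ij}\;.
\]
Let $\nu^*$ minimize $\KL(\,\cdot\,\|P_\theta)$ among the distributions that factorize over the blocks, and let $m^*_j$ be its magnetizations. Each factor is optimal given the others. So the factor of block $B$ is the Ising model with the original couplings inside $B$ and fields $h_i+\sum_{j\notin B}J_{ij}m_j^*$. It follows that $\nu^*=P_{\theta^*}$, where $\theta^*\in\Theta_\gamma$ has no couplings across the cut. Lemma~\ref{lem:convex} then gives $\sum_\text{cut}J_{ij}^2\le K\,\KL(\nu^*\|P_\theta)\le K\,\KL(\nu\|P_\theta)$. \hfill$\square$

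Fix an integer $k\ge0$ and numbers $\chi\ge3$ and $0<\rho\le1$, and assume $\eta\le\min(1/N,\rho/6)$. With the entries of $\hat\mu$ clipped to $[-1,1]$, the measured correlation matrix $\hat C$ is within $3\eta$ of $C$ in each entry, and within $3$ in operator norm. Split its spectral decomposition as
\begin{equation}
\hat C=Q+Q'+\hat R\;.
\end{equation}
Here $\hat R$ contains the eigenvalues not exceeding $\chi$, the matrix $Q$ contains the $k$ largest of the others (all of them, if they are fewer), and $Q'$ contains the rest. The number $\tau=\tr\,Q'/N$ is known from the data, and vanishes if at most $k$ eigenvalues exceed $\chi$.

Let $G_\rho$ be the graph of the pairs with $|\hat R_{ij}|\ge\rho$. Since $\|\hat R\|_\op\le\chi$, its degrees are at most $\chi^2/\rho^2$. The \emph{reduced method} is Eq.(\ref{method}) with three changes: only clusters connected in $G_\rho$ are kept, the entropy is $S^\text{cl}$ restricted to these clusters, and $J_{ij}$ is fixed to zero unless $i$ and $j$ share one of them.

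\begin{theorem}
\label{thm:fast}
Let $\theta\in\Theta_\gamma$ have all its non-zero couplings of size at least $\alpha$. Up to a polynomial in $\ln(1/\zeta)$, the reduced method runs in time $(\chi/\rho)^{O(b)}N^{O(1)}$, where the exponent of $N$ is an absolute constant. Its output satisfies
\begin{equation}
\|\hat J-J\|_2^2\le\frac{2K^2}\alpha\big[W_b(J)+\gamma(\rho+2\tau)N\big]+K\omega+o(N)\;,
\end{equation}
where the last term depends only on $N,k,\chi,\gamma,\alpha$.
\end{theorem}

\emph{Proof.} A connected cluster is the set of sites visited by a walk of at most $2b$ steps. So there are at most $N(1+\chi^2/\rho^2)^{2b}$ clusters, and the running time follows as in Section~\ref{sec:method}.

Let $\mathcal P$ attain $W_b$, and split each of its blocks into the connected components of the subgraph that it induces in $G_\rho$. Call $\mathcal P'$ the new partition, $W'$ the total $|J_{ij}|$ that it cuts, and $\theta'$ the model with these couplings removed. The proof of Lemma~\ref{lem:bound} shows that the reduced free-energy is an upper bound to $F$, and that it is exact at $\theta'$. Then Eqs.(\ref{Lip}) and (\ref{oracle}) and Lemma~\ref{lem:convex} give
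\begin{equation}
\|\hat J-J\|_2^2\le K(2W'+\omega)\;.
\label{reduced}
\end{equation}

It remains to bound $W'$. Let $R=C-Q-Q'$, so that $\|R\|_\op\le2\chi$, and $|R_{ij}|\le2\rho$ on the pairs $i\ne j$ outside $G_\rho$. For a set $U$ of sites, let $C^U$ be the covariance matrix conditioned on the spins in $U$, averaged over their values. Appendix~\ref{app:pin} shows that there is a set $U$ of at most $u=\lceil\ln N\rceil$ sites with
\begin{equation}
\|C^U-R\|_\tr\le3\tau N+o(N)\;,
\label{pin}
\end{equation}
where $\|\cdot\|_\tr$ is the sum of the absolute eigenvalues.

Given the spins in $U$, the others form an Ising model that still obeys the bound $\gamma$. Apply Lemma~\ref{lem:cut} to it and average over the spins in $U$. The couplings touching $U$ have total weight at most $\gamma u$, and $C^U_{ij}$ vanishes on them. Hence
\[
\alpha(W'-\gamma u)\le K\sum_{(ij)\text{ cut by }\mathcal P'}J_{ij}C^U_{ij}\;.
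\]
The pairs already cut by $\mathcal P$ contribute at most $W_b$ to the sum, because $|C^U_{ij}|\le1$. The other pairs are not edges of $G_\rho$. Their couplings have total weight at most $\gamma N/2$ and form a matrix of operator norm at most $\gamma$. Writing $C^U=R+(C^U-R)$, they contribute at most $\gamma\rho N+(\gamma/2)\|C^U-R\|_\tr$. Therefore
\[
W'\le\frac K\alpha\big[W_b+\gamma(\rho+2\tau)N\big]+o(N)\;,
\]
and Eq.(\ref{reduced}) concludes the proof. \hfill$\square$

So, when $C$ has a bounded number of diverging eigenvalues, any fixed accuracy is reached on lattices and planar graphs with the same power of $N$. This is the spectrum expected in a phase with finitely many pure states of finite susceptibility. The condition can be checked on the data, and Theorem~\ref{thm:main} remains available when it fails.

\section{Conclusions}

The Bethe formula for the inverse Ising problem is exact on trees, and may have no solution in frustrated models with a field. I have replaced it by the convex problem in Eq.(\ref{method}), which takes the same magnetizations and correlations, is exact on trees too, and always has a solution. Its error is bounded by Eq.(\ref{main}) for every model in $\Theta_\gamma$. On unknown lattices and planar graphs the bound can be made arbitrarily small in polynomial time. For these models, and in mean square, the problem left open in Ref.~\onlinecite{RT} is thus solved, and the order of the correlations needed drops from the $O(\gamma+\ln(1/\epsilon))$ of Ref.~\onlinecite{Jayakumar} to two.

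Three limitations should be kept in mind. Except for periodic models and the exactly solved cases, the bounds are averages over the system, so a small fraction of the couplings may be wrong. The cluster size required by the proof grows exponentially with $\gamma$, so the result establishes tractability and makes no claim to the speed of Eq.(\ref{BA}). Finally, the bounds give no useful information on random regular graphs, where $W_b/N$ does not vanish as $b$ grows, nor on the Sherrington-Kirkpatrick model, where $\gamma$ grows with $N$.

\appendix

\section{Distance between two Ising models with close distributions}
\label{app:convex}

Here I prove Lemma~\ref{lem:convex}. Let $\delta J=J'-J$, $\delta h=h'-h$ and $f=E_{\theta'}-E_\theta$. Taylor's formula for $F$ gives
\begin{equation}
\KL(P_\theta\|P_{\theta'})=\int_0^1(1-t)\,\Var_{\theta+t(\theta'-\theta)}(f)\,dt\;.
\label{taylor}
\end{equation}
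All the intermediate models are in $\Theta_\gamma$, so it is enough to bound $\Var(f)$ from below in an arbitrary model of $\Theta_\gamma$. In what follows $E$, $J$ and the averages refer to that model.

For a set $U$ of one or two sites, let $E_U$ be the sum of the terms of $E$ that contain a spin of $U$, so that $|E_U|\le\gamma|U|$. Define
\[
\xi_U=e^{-E_U}\prod_{i\in U}s_i\;,\qquad\partial_ig=\frac{g|_{s_i=1}-g|_{s_i=-1}}2\;,\qquad\partial_U=\prod_{i\in U}\partial_i\;.
\]
For one site, $\xi_U$ is the interaction screening function of Ref.~\onlinecite{Vuffray}. Since $E-E_U$ does not depend on the spins in $U$, summing over these spins first gives, for any $g$,
\begin{equation}
\langle\xi_Ug\rangle=\langle e^{-E_U}\partial_Ug\rangle\;.
\label{parts}
\end{equation}
In particular $\langle\xi_U\rangle=0$.

Let $|U|=|V|=r$, with $r=1$ or $2$. A spin $i\notin V$ enters $\xi_V$ only through the factor $e^{-a_is_i}$, where $a_i=\sum_{j\in V}J_{ij}s_j$. The operator $\partial_i$ turns this factor into $-\sinh a_i$, whose modulus is at most $|a_i|e^{|a_i|}$. For $i\in V$, the operator $\partial_i$ does not increase the maximum modulus of a function. Set $y_i=\sum_{j\in V}|J_{ij}|$ for $i\notin V$, and $y_i=1$ for $i\in V$. Then $|\partial_U\xi_V|\le e^{r\gamma}\prod_{i\in U}y_i$ and $\sum_iy_i\le r(1+\gamma)$. By Eq.(\ref{parts}),
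\[
\sum_{|U|=r}|\langle\xi_U\xi_V\rangle|\le e^{2r\gamma}\,\frac{[r(1+\gamma)]^r}{r!}\equiv\Lambda_r\;.
\]
The symmetric matrix $\langle\xi_U\xi_V\rangle$ thus has operator norm at most $\Lambda_r$. Applying the Cauchy-Schwarz inequality to $f-\langle f\rangle$ and $\sum_U\langle\xi_Uf\rangle\xi_U$, one gets
\begin{equation}
\sum_{|U|=r}\langle\xi_Uf\rangle^2\le\Lambda_r\Var(f)\;.
\label{bessel}
\end{equation}

For $U=\{i,j\}$ one has $\partial_Uf=\delta J_{ij}$, so $|\langle\xi_Uf\rangle|\ge e^{-2\gamma}|\delta J_{ij}|$. With $\Lambda_2=2(1+\gamma)^2e^{4\gamma}$ this gives $\|\delta J\|_2^2\le(K/2)\Var(f)$, and Eq.(\ref{taylor}) proves the first claim.

For $U=\{i\}$ one has $\partial_Uf=\delta h_i+\sum_j\delta J_{ij}s_j$. Let $z_i=\sum_j|\delta J_{ij}|$ and $v_i=\max(0,|\delta h_i|-z_i)$. Then $|\langle\xi_Uf\rangle|\ge e^{-\gamma}v_i$. Since $e^{2\gamma}\Lambda_1\le K/2$, Eqs.(\ref{taylor}) and (\ref{bessel}) give $\sum_iv_i^2\le K\,\KL(P_\theta\|P_{\theta'})$. If each row of $\delta J$ has at most $d$ non-zero entries, then $\sum_iz_i^2\le2d\|\delta J\|_2^2$. The second claim follows from $\delta h_i^2\le2v_i^2+2z_i^2$.

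\section{Removing collective modes by conditioning on a few spins}
\label{app:pin}

Here I prove Eq.(\ref{pin}). The first step is the standard argument of correlation rounding \cite{BRS}. Since $s_j$ is binary, conditioning on it is the same as a linear regression on it. So for $j\notin U$
\[
\tr\,C^U-\tr\,C^{U\cup j}=\sum_i\Big\langle\frac{\Cov(s_i,s_j|s_U)^2}{\Var(s_j|s_U)}\Big\rangle\ge\sum_i(C^U_{ij})^2\;.
\]
The best choice of $j$ lowers the trace by at least $\sum_{ij}(C^U_{ij})^2/N\ge\|C^U\|_\op^2/N$. The trace starts from at most $N$ and stays non-negative. Adding sites greedily, one therefore finds a set $U$ with $|U|\le u$ and $\|C^U\|_\op\le N/\sqrt u$.

The matrix $Q^U=C-C^U$ is the covariance of the conditional magnetizations, so it is positive semidefinite with rank at most $2^u$. Consider
\[
A=Q-Q^U=C^U-R-Q'\;.
\]
The first expression shows that $A$ has at most $k$ positive and at most $2^u$ negative eigenvalues. Take the trace of the second expression on the two corresponding subspaces, recalling that $C^U$ and $Q'$ are positive semidefinite. The positive eigenvalues sum to at most $k(N/\sqrt u+2\chi)$, and the negative ones have total modulus at most $2^{u+1}\chi+\tau N$. Since $C^U-R=A+Q'$,
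\[
\|C^U-R\|_\tr\le\frac{kN}{\sqrt u}+2\chi(k+2^u)+2\tau N\;.
\]
For $u=\lceil\ln N\rceil$ the first two terms are $o(N)$, which implies Eq.(\ref{pin}).

\end{document}
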